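\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{On the satisfiability threshold of\\ arbitrary Boolean constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Boolean constraint of arity $k$ is given by the set
$F\subset\{-1,1\}^k$ of patterns that it forbids. Let $\Phi_F(n,m)$ be the
formula on $n$ variables obtained by imposing it on $m$ random $k$-tuples
of literals, and let $p=|F|/2^k$. Counting solutions shows that
$\Phi_F(n,rn)$ is unsatisfiable with high probability once $r$ reaches
$(\ln 2)/p-(\ln 2)/2$. We prove that this bound is asymptotically tight
for every $F$ as $p\to0$. Moreover, if $p\le k^{-32}$, the threshold lies
below it by $2^{d}/(2|F|)+o(1)$, where $d$ is the average degree of $F$ as
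a subgraph of the cube. No symmetry of $F$ is assumed. By the
edge-isoperimetric inequality the gap is at most $1/2$, with $k$-SAT as
the extreme case.
\end{abstract}

\section{Introduction}

A {\em constraint} of arity $k$ is a nonempty set $F\subset\{-1,1\}^k$ of
forbidden patterns. A {\em clause} consists of variables $v_1,\dots,v_k$
and signs $\xi_1,\dots,\xi_k$. An assignment $x\in\{-1,1\}^n$ gives the
clause the {\em pattern} $y=(\xi_1x_{v_1},\dots,\xi_kx_{v_k})$, and violates
it if $y\in F$. A {\em solution} of a list of clauses violates none of
them. Forbidding a single pattern gives $k$-SAT. Forbidding the two
constant patterns gives Not-All-Equal (NAE) $k$-SAT and, when all signs are
$+1$, hypergraph 2-colorability.

Let $\Phi_F(n,m)$ consist of $m$ independent clauses, each with a uniformly
random $k$-tuple of distinct variables and uniformly random signs. We keep
$F$ fixed as $n\to\infty$, and write w.h.p.\ for ``with probability tending
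to 1''. Our question is:
\begin{center}
Given $F$, how many clauses can $\Phi_F(n,m)$ have and remain satisfiable?
\end{center}
We write $r_F\ge r'$ if $\Phi_F(n,rn)$ is w.h.p.\ satisfiable for every
$r<r'$, and $r_F\le r'$ if it is w.h.p.\ unsatisfiable for every $r>r'$.
This does not presuppose a limiting threshold, although one has recently
been shown to exist for $k$-SAT~\cite{Car} and for NAE $k$-SAT and
hypergraph 2-colorability~\cite{Zak}. With $p=|F|/2^k$, the expected number
of solutions is $2^n(1-p)^m$, and so
\begin{equation}\label{eq:first}
r_F\le\frac{\ln2}{p}-\frac{\ln2}{2}\enspace.
\end{equation}

Achlioptas and Moore~\cite{AM02,AM06} used the second moment method to show
that, for 2-colorability and NAE $k$-SAT, this bound is off by at most
$1/2+o(1)$ as $k\to\infty$. At the end of~\cite{AM02} they asked for a
criterion that tells which problems yield to the method, and for an
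explanation of its accuracy. They noted that symmetry under complementation
is what gets the method started, but that it does not account for the
accuracy.

The later progress has mostly treated one constraint at a time. Achlioptas
and Peres~\cite{AP} located the $k$-SAT threshold within $O(k)$ by
weighting solutions. Following work of Coja-Oghlan and
Zdeborov\'a~\cite{CZ} on clusters, Coja-Oghlan and Panagiotou showed that
the gap in~\eqref{eq:first} is $1/4+o(1)$ for NAE $k$-SAT~\cite{CP12} and
$1/2+o(1)$ for $k$-SAT~\cite{CP16}. Ding, Sly and Sun~\cite{DSS} found the
exact $k$-SAT threshold for large $k$; see also~\cite{Pan}. The closest
general result we know is that of Montanari, Restrepo and
Tetali~\cite{MRT}. It gives the leading term for a class of balanced
constraints that satisfy additional Fourier-analytic conditions.

Here we determine the threshold, up to a vanishing additive error, for
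every constraint whose density is polynomially small in its arity. Let $d$
be the average degree of the subgraph of the $k$-cube induced by $F$. Call
$F$ {\em fair} if $F=-F$ and a pattern with i.i.d.\ coordinates of any mean
lies in $F$ with probability at least $p$.

\begin{theorem}\label{thm:main}
There is $k_0$ such that for all $k\ge k_0$ and every constraint $F$ of
arity $k$ with $p\le k^{-32}$,
\[
\left|\,r_F-\left(\frac{\ln2}{p}-\frac{\ln2}{2}-\frac{2^{d}}{2|F|}\right)
\right|\le p^{1/20}\enspace.
\]
If $F$ is fair, the same holds in the model where all signs are $+1$.
\end{theorem}

For the leading term no condition on the arity is needed.

\begin{theorem}\label{thm:all}
There is $p_0>0$ such that every constraint $F$, of any arity, with
$p\le p_0$ satisfies $r_F\ge(1-p^{2/3})(\ln2)/p$.
\end{theorem}

These results answer the two questions of~\cite{AM02} for Boolean
constraints with random signs. A sufficient criterion is that violations be
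rare, and symmetry is not needed. The accuracy comes from isoperimetry.
Harper's inequality~\cite{Har} says that $d\le\log_2|F|$, with equality
exactly for subcubes. So the gap $2^d/(2|F|)$ is at most $1/2$, and it
tends to zero precisely when the deficit $\log_2|F|-d$ tends to infinity.
Table~\ref{tab} gives examples. For its first two rows our contribution is
only a shorter proof.

\begin{table}[h]
\[
\begin{array}{l|ccc}
\mbox{Constraint} & |F| & d & \mbox{Gap}\\ \hline
k\mbox{-SAT} & 1 & 0 & 1/2\\
\mbox{NAE $k$-SAT, hypergraph 2-colorability}\; & 2 & 0 & 1/4\\
j\mbox{ pairwise non-adjacent patterns} & j & 0 & 1/(2j)\\
\ell_1\vee\dots\vee\ell_{k-2}\vee(\ell_{k-1}\wedge\ell_k) & 3 & 4/3
  & 2^{4/3}/6\\
\mbox{at least two true literals} & \;k+1\; & \;2k/(k+1)\; & \sim2/k
\end{array}
\]
\caption{The gap between the threshold and the bound~\eqref{eq:first}}
\label{tab}
\end{table}

\section{Second moment and rare constraints}\label{sec:warm}

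We begin with Theorem~\ref{thm:all}, whose proof is short and introduces
the estimates needed later. From now on the variables of a clause are drawn
{\em with} replacement. The probability that no clause repeats a variable
is bounded away from zero, and conditioning on this event gives
$\Phi_F(n,m)$. Statements that hold w.h.p.\ therefore transfer. We omit
integer roundings and put $L=\ln(1/p)$.

Two assignments at Hamming distance $\delta n$ have {\em overlap}
$R=1-2\delta$. The patterns $y,y'$ that they give to a random clause are
{\em $R$-correlated}: $y$ is uniform, and $y'$ arises by flipping each
coordinate independently with probability $\delta$.

We use two forms of the Bonami--Beckner inequality~\cite[Ch.~9]{OD}. For
$g:\{-1,1\}^k\to\mathbb R$ and $0\le\rho\le1$,
\begin{equation}\label{eq:bb}
\sum_I\rho^{|I|}\,\hat g(I)^2\le\|g\|_{1+\rho}^2\enspace,
\end{equation}
and if $g$ has degree at most 2, then $\|g\|_q\le(q-1)\|g\|_2$ for $q\ge2$.
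By Cauchy--Schwarz, \eqref{eq:bb} gives the small-set expansion of
Kahn, Kalai and Linial~\cite{KKL}: if $F_1,F_2$ have density $p$, then
\begin{equation}\label{eq:sse}
\Pr[y\in F_1,\ y'\in F_2]\le p^{2/(1+|R|)}\enspace.
\end{equation}
Let $H(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. The next lemma
compares this expansion with the entropy of pairs.

\begin{lemma}\label{lem:calc}
Let $G(\delta)=H(\delta)-(1-p^{\delta/(1-\delta)})\ln2$. If $p$ is small
enough, then $G\le p^{0.68}$ on $[0,\sqrt p]$ and $G\le-\sqrt p$ on
$[\sqrt p,1/4]$.
\end{lemma}

\begin{proof}
We have $p^{\delta/(1-\delta)}\le\e^{-L\delta}$ and
$H(\delta)\le\delta\ln(\e/\delta)$. If $L\delta\le0.02$, then
$(1-\e^{-L\delta})\ln2\ge0.68L\delta$, so
$G\le\delta\ln(\e p^{0.68}/\delta)$. This is at most $p^{0.68}$, and at most
$-\sqrt p$ when $\delta\ge\sqrt p$. If $0.02/L\le\delta\le10^{-3}$, then
$G\le0.008-0.013$. If $10^{-3}\le\delta\le1/4$, then
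$G\le H(1/4)-\ln2+p^{1/1000}<-0.1$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

As in~\cite{AP}, we weight solutions so as to remove the linear part of the
constraint. We allow negative weights, which lets us do so for any $F$ and
remove the quadratic part as well.

Let $\Pi$ be the orthogonal projection onto polynomials of degree at
most~2. For such a polynomial $g$, H\"older's inequality with $q=2L$ gives
$\|g\one_F\|_2\le4L\sqrt p\,\|g\|_2$. So the operator
$\mathcal T=\Pi\one_F\Pi$ has norm at most $16L^2p$, and there is $g$ of
degree at most 2 with $g-\mathcal Tg=1$ and $\|g-1\|_2=O(L^2p)$. Put
$\psi=g\one_F$ and $w=g-\psi$. Then $w$ vanishes on $F$, $\Pi w=1$, and
$\|\psi\|_2^2\le p(1+O(L^3p))$.

Let $m=(1-p^{2/3})n(\ln2)/p$, and let $X$ be the sum over all assignments
of the product of $w$ over the $m$ patterns. If $X\ne0$, the formula is
satisfiable. We have $\ex X=2^n$ and
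\[
\frac{\ex X^2}{(\ex X)^2}=\ex f(R)^m\enspace,\qquad
f(R)=1+\sum_{|I|\ge3}\hat\psi(I)^2R^{|I|}\enspace,
\]
where $R$ is the overlap of two uniform assignments. Write $|R|=1-2\delta$.
Since $\psi$ is supported on $F$, \eqref{eq:bb} and H\"older's inequality
give
\[
\sum_I\hat\psi(I)^2|R|^{|I|}\le\|\psi\|_2^2\,p^{\delta/(1-\delta)}\enspace.
\]
Each value with $|R|\ge1/2$ therefore contributes at most
$\exp(n[G(\delta)-\frac{\ln2}{2}p^{2/3}p^{\delta/(1-\delta)}])$, which is
exponentially small by Lemma~\ref{lem:calc}. For $|R|\le1/2$, comparison
with $R=1/2$ gives $|f(R)-1|\le16p^{4/3}|R|^3$, so
\[
|f(R)|^m\le\exp(16p^{1/3}n|R|^3)\le\exp(nR^2/8)\enspace.
\]
The middle expression tends to 1 in probability, and
$\ex\exp(nR^2/4)\le\sqrt2$. By uniform integrability
$\ex f(R)^m\le1+o(1)$. Hence
$\Pr[X\ne0]\ge(\ex X)^2/\ex X^2\to1$. \qed

\section{Proof outline for Theorem~\ref{thm:main}}\label{sec:outline}

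The weights of Section~\ref{sec:warm} are too costly for an additive error
$o(1)$. Instead we add the clauses one at a time, as
Talagrand~\cite{Tal} did for the perceptron. We then need second moments
only for a single clause, and they need not be exactly balanced. The price
is that we must rule out one clause destroying all solutions at once.

We treat random signs first, and fair constraints in
Section~\ref{sec:fair}. Constants in $O(\cdot)$ are absolute, $k$ is large,
and $o(\cdot)$ and $\Omega(\cdot)$ refer to $n\to\infty$ with $F$ fixed.
Put
\[
s=k-d,\quad\varphi=2^{-s},\quad\eps=p^{1/20},\quad\rho_0=p^{1/8},
\quad h=\eps pn/10\enspace.
\]
Note that $L\le k\le p^{-1/32}$ and $\varphi/(2p)=2^d/(2|F|)$, so that
$\varphi\le p$ by Harper's inequality. Let $\Phi_t$ consist of the first
$t$ clauses, and set
\[
\alpha_t=\ln2+\frac tn\ln(1-p)\enspace,\qquad
\beta_t=\alpha_t-\frac\varphi2\enspace.
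\]
If $r^*=(\ln2)/p-(\ln2)/2-\varphi/(2p)$ and $m=(r^*\mp\eps)n$, then
$m\le n(\ln2)/p$ and
\begin{equation}\label{eq:beta}
\beta_m=\pm\eps p+O(p^2)\enspace.
\end{equation}

Write $y^i$ for $y$ with coordinate $i$ flipped. Position $i$ is
{\em critical} if $y\notin F$ and $y^i\in F$. A uniform pattern has $ps$
critical positions on average. Under an assignment $x$, a clause
{\em blocks} the variables in its critical positions. A variable is
{\em free} if no clause blocks it, and $u_t(x)$ is the number of free
variables in $\Phi_t$.

\begin{lemma}\label{lem:free}
Let $t\le n(\ln2)/p$ and $1/4\le z\le1/2$, and let $x,x'$ be at distance
$\delta n\le\sqrt p\,n$. Then
\[
\ex\bigl[z^{u_t(x)}\bigm|x,x'\mbox{ solve }\Phi_t\bigr]\le
\exp\Bigl(n\bigl[\delta\ln z-(1-z)\varphi
+O(k^3p^{1/3}(\delta+p))\bigr]\Bigr)\enspace.
\]
\end{lemma}

The upper bound follows by the single-flip method~\cite{DB,KKKS}, which
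Creignou, Daud\'e and Dubois~\cite{CDD} applied to general constraints. Let
$m=(r^*+\eps)n$, and suppose that $\Phi_m$ is satisfiable and no clause
repeats a variable. Flipping a free variable of a solution gives another
solution. So a solution nearest to a uniformly random point of the cube
agrees with that point on its free variables. Hence
$\sum_x2^{-u_m(x)}\ge1$, the sum being over solutions (compare~\cite{PPZ}).
By Lemma~\ref{lem:free} with $x'=x$, the expectation of this sum is at most
$\exp(n[\beta_m+O(k^3p^{4/3})])$, which tends to zero by~\eqref{eq:beta}.

For the lower bound, let $m=(r^*-\eps)n$ from now on. As in~\cite{CP12}, we
favor solutions with few free variables. Put
\[
\lambda=\frac{ps}{(1-p)n}\enspace,\qquad
a_t=1-\tfrac12\e^{-\lambda(m-t)}\enspace.
\]
Let $w_t(x)=a_t^{u_t(x)}$ if $x$ solves $\Phi_t$, and $w_t(x)=0$ otherwise.
A free variable thus has weight $1/2$ at the end, and before that roughly
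its expected final weight. Let $Z_t=\sum_xw_t(x)$ and $\mu_t=w_t/Z_t$. With
$b=1/a_{t+1}-1\in[0,1]$ we have
\begin{equation}\label{eq:ratio}
1\le a_t/a_{t+1}=1+b(1-\e^{-\lambda})\le\e^{b\lambda}\enspace.
\end{equation}
Suppose we delete $j$ clauses from $\Phi_t$, and let $w'$ be the weight for
the remaining formula, defined with $a_{t-j}$. At most $kj$ variables
become free, and $\lambda n\le1$. So every solution $x$ of $\Phi_t$
satisfies
\begin{equation}\label{eq:delete}
\e^{-kj}\le w_t(x)/w'(x)\le\e^{kj}\enspace.
\end{equation}

Call $\Phi_t$ {\em regular} if it has at most $\e^{n\alpha_t+h}$ solutions
and the following holds. For every set $B$ of assignments with
$w_t(B)\ge\e^{n\beta_t-3h}$, two independent samples from
$\mu_t(\cdot\mid B)$ have $|R|>\rho_0$ with probability at most
$2\e^{-h}$.

\begin{lemma}\label{lem:reg}
For each $t\le m$, $\Phi_t$ is regular with probability at least
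$1-2\e^{-h}$.
\end{lemma}

Let $\e^{-\Delta_t}$ be the $\mu_t$-probability of satisfying clause $t+1$.
The next two lemmata describe the typical and the exceptional effect of
this clause.

\begin{lemma}\label{lem:step}
Let $t<m$, and fix a regular $\Phi_t$ with $Z_t\ge\e^{n\beta_t-h}$. There
is a function $g\ge\e^{-\Delta_t-1}$ of clause $t+1$ such that
\[
Z_{t+1}\ge(1-p)gZ_t\enspace,\quad \ex g\ge1-O(k^2p^3)\enspace,\quad
\ex(g-1)^2=O(k\rho_0p^2)\enspace.
\]
\end{lemma}

\begin{lemma}\label{lem:tail}
For $t<m$ and $2\le T\le\sqrt n$,
\[
\Pr\bigl[Z_t\ge\e^{n\beta_t-2h}\mbox{ and }\Delta_t>kT\bigr]\le p^3T^{-3}
\enspace.
\]
\end{lemma}

\noindent{\bf Proof of the lower bound in Theorem~\ref{thm:main}.}
Let $f_t=\max(\ln Z_t-n\beta_t,-h)$, which lies in $[-h,n\ln2]$. Since
$\lambda m=s\ln2+O(kp)$, we have $f_0\ge-O(kp^2)n$.

If $f_t=-h$, then $f_{t+1}\ge f_t$. Suppose that $f_t>-h$ and $\Phi_t$ is
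regular. Then $f_{t+1}-f_t\ge\max(\ln g,-n)$. For $g\ge\e^{-3k}$ we have
$\ln g\ge(g-1)-12k(g-1)^2$, while $g<\e^{-3k}$ forces $\Delta_t>2k$. Thus
\[
f_{t+1}-f_t\ge(g-1)-12k(g-1)^2-\min(\Delta_t+1,n)\,\one_{\Delta_t>2k}
\enspace.
\]
By Lemma~\ref{lem:tail} the last term contributes $O(kp^3)+O(n^{-1/2})$ in
expectation. Irregular formulas contribute $o(1)$ by Lemma~\ref{lem:reg}.
So Lemma~\ref{lem:step} gives $\ex(f_{t+1}-f_t)\ge-O(k^2\rho_0p^2)$. Summing
over $m\le n/p$ steps,
\[
\ex f_m\ge-O(p^{17/16})n\ge-h/2\enspace.
\]

It remains to show that $f_m$ is concentrated. Let $f_m^{(i)}$ be its value
after resampling clause $i$. The Efron--Stein inequality~\cite{BLM} states
that $\mathrm{Var}f_m\le\sum_i\ex(f_m-f_m^{(i)})_+^2$. If $f_m>f_m^{(i)}$,
then by~\eqref{eq:delete} the formula without clause $i$ has total weight
at least $\e^{n\beta_{m-1}-2h}$, and
$f_m-f_m^{(i)}\le\min(2k+\Delta,n)$. Here $\Delta$ is defined for this
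formula and the resampled clause. By Lemma~\ref{lem:tail} each term of the
sum is $O(k^2+\sqrt n)$, so $\mathrm{Var}f_m=o(n^2)$. Hence w.h.p.\
$f_m>-h$, and in particular $Z_m>0$. \qed

\section{Proof of Lemma~\ref{lem:free}}

Let $D$ be the set of variables on which $x$ and $x'$ differ. After
conditioning, the clauses are still independent, and the law of each has
density at most $1+O(p)$ with respect to its original law. Write $\ex'$ for
the conditional expectation. For a set $A$ of variables, let $N_A$ be the
number of critical positions of a clause, under $x$, that are occupied by
variables of $A$.

\subsection{One clause}

Let $A$ be disjoint from $D$, let $z\le a\le1$ and $b=1/a-1$, and assume
$b|A|\le5\sqrt p\,n$. Under the original law the pattern is independent of
the variables, so
\[
\ex[a^{-N_A}]-1\le\frac{ps\,b|A|}{n}\,\e^{kb|A|/n}\enspace.
\]
If $N_D\ge1$ and $x'$ satisfies the clause, then at least two positions are
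occupied by $D$. The pattern has a critical position with probability at
most $kp$. Summing over pairs of positions, this event contributes to
$\ex[a^{-N_A}z^{-N_D}]$ at most
\[
kp\cdot k^2(4\delta)^2(1+b|A|/n+3\delta)^k=O(k^3p\delta^2)\enspace.
\]
So for an absolute constant $C$, with $\lambda_1=(1+Ckp^{1/3})ps/n$ and
$\kappa=Ck^3p\delta^2$,
\begin{equation}\label{eq:one}
\ex'\bigl[a^{-N_A}z^{-N_D}\bigr]\le\exp(\lambda_1b|A|+\kappa)\enspace.
\end{equation}

\subsection{Many clauses}

Put $\lambda_2=(1+kp^{1/3})\lambda_1$, $z_j=1-(1-z)\e^{-\lambda_2j}$ and
$b_j=1/z_j-1$. For large $n$,
\[
z_{j+1}/z_j=1+b_j(1-\e^{-\lambda_2})\ge\e^{\lambda_1b_j}\enspace.
\]
Given $j$ clauses, let $A'$ be the set of variables of $A$ that they leave
unblocked, and let $Y$ be the sum of $N_D$ over these clauses. Set
$V_j(A)=\ex'z^{|A'|-Y}$. We claim that for every $A$ disjoint from $D$,
\begin{equation}\label{eq:many}
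V_j(A)\le\e^{\kappa j}\bigl(z_j^{|A|}+j\e^{-\sqrt p\,n}\bigr)\enspace.
\end{equation}

This is trivial for $j=0$. Assume it for $j$, and suppose first that
$z_{j+1}^{|A|}\ge\frac14\e^{-\sqrt p\,n}$. Since
$b_j\le4\e^{\lambda_2}(1-z_{j+1})$, we then have $b_j|A|\le5\sqrt p\,n$.
Condition on the first clause, and apply~\eqref{eq:one} to $A$ and to the
empty set. This gives
\[
V_{j+1}(A)\le\e^{\kappa j}\,
\ex'\bigl[z^{-N_D}(z_j^{|A|-N_A}+j\e^{-\sqrt p\,n})\bigr]
\le\e^{\kappa(j+1)}\bigl(z_{j+1}^{|A|}+j\e^{-\sqrt p\,n}\bigr)\enspace.
\]
A larger $A$ has a subset $A_0$ with
$\frac14\e^{-\sqrt p\,n}\le z_{j+1}^{|A_0|}\le\e^{-\sqrt p\,n}$, and
$V_{j+1}(A)\le V_{j+1}(A_0)$. This proves~\eqref{eq:many}.

Now take $j=t$ and let $A$ be the complement of $D$. Then
$u_t(x)\ge|A'|+\delta n-Y$, so the expectation in the lemma is at most
$z^{\delta n}V_t(A)$. Finally, $\kappa t=O(k^3\delta^2n)$, and
$\e^{-\lambda_2t}\ge\varphi(1-O(k^2p^{1/3}))$ gives
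\[
z_t^{|A|}\le\exp\bigl(-n[(1-z)\varphi-O(k^2p^{4/3})]\bigr)\enspace.
\]
The term $t\e^{-\sqrt p\,n}$ is smaller than this bound. \qed

\section{Proof of Lemma~\ref{lem:reg}}\label{sec:reg}

By Markov's inequality, the bound on the number of solutions fails with
probability at most $\e^{-h}$. Let $\mathcal P$ be the set of pairs with
$R>\rho_0$ or $-1+2\sqrt p\le R<-\rho_0$. We will show that
\begin{equation}\label{eq:pairs}
\ex\sum_{(x,x')\in\mathcal P}w_t(x)w_t(x')\le\e^{2n\beta_t-9h}\enspace.
\end{equation}
This suffices. Except with probability $\e^{-h}$ the sum is at most
$\e^{2n\beta_t-8h}$. Then for every $B$ as in the definition of regularity,
two samples from $\mu_t(\cdot\mid B)$ form a pair in $\mathcal P$ with
probability at most $\e^{-2h}$. In particular each ball of radius
$\sqrt p\,n$ has probability at most $\e^{-h}$. Applied to the ball around
$-x$, this covers the pairs with $R<-1+2\sqrt p$.

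Let $S(R)=\Pr[y\in F,\ y'\in F]$ for $R$-correlated patterns, and write
$|R|=1-2\delta$. The expected number of pairs of solutions with overlap
$R$, divided by $\e^{2n\alpha_t}$, is
\begin{equation}\label{eq:count}
2^{-n}\binom n{\delta n}\left(1+\frac{S(R)-p^2}{(1-p)^2}\right)^t\enspace.
\end{equation}
Since $w_t\le1$ and $\varphi\le p$, the overlaps for which~\eqref{eq:count}
is at most $\e^{-3pn}$ contribute at most $(n+1)\e^{2n\beta_t-2pn}$
to~\eqref{eq:pairs}, which is negligible.

\subsection{Distant pairs}

By~\eqref{eq:sse} and $t\le n(\ln2)/p$, the quantity~\eqref{eq:count} is at
most $\e^{n(G(\delta)+2p)}$. For $\sqrt p\le\delta\le1/4$ we have
$G\le-\sqrt p$ by Lemma~\ref{lem:calc}. For $\rho_0\le|R|\le1/2$ we have
$G\le-\rho_0^2/2+p^{1/3}\le-\sqrt p$. So all these overlaps are negligible.

\subsection{Close pairs}

Let $R=1-2\delta$ with $\delta\le\sqrt p$. Considering the case where
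exactly one coordinate is flipped, we get $p-S(R)\ge\delta(1-k\delta)ps$.
So for $m-5n\le t\le m$,
\[
\Pr[x,x'\mbox{ solve }\Phi_t]\le
(1-p)^t\bigl(\varphi\,\e^{O(k^2\sqrt p)}\bigr)^{\delta n}\enspace.
\]
There are at most $2^n(\e/\delta)^{\delta n}$ such pairs, and
$(\e\gamma/\delta)^\delta\le\e^\gamma$ for all $\gamma>0$. The expected
number of pairs of solutions at this distance is therefore at most
$\e^{n(\alpha_t+2\varphi)}$. At $t=m-5n$ we have $\alpha_t\ge5p$,
so~\eqref{eq:count} is at most $\e^{-3pn}$. The same follows for all
smaller $t$, because $S(R)\ge p^2$ when $R\ge0$.

For $t>m-5n$ we need the weights. Use
$w_t(x)w_t(x')\le\frac12(w_t(x)^2+w_t(x')^2)$, and apply
Lemma~\ref{lem:free} with $z=a_t^2=1/4+O(kp)$. Taking
$\gamma=z\varphi\,\e^{O(k^3p^{1/3})}$ above, the expected weight of the
pairs at this distance is at most
\[
\exp\bigl(n[\alpha_t+z\varphi-(1-z)\varphi+O(k^3p^{4/3})]\bigr)
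=\exp\bigl(n[\beta_t+O(k^3p^{4/3})]\bigr)\enspace.
\]
By~\eqref{eq:beta}, $\beta_t\ge\beta_m=\eps p+O(p^2)$, so this is at most
$\e^{2n\beta_t-9.5h}$. Summing over $\delta$
proves~\eqref{eq:pairs}. \qed

\section{Proof of Lemma~\ref{lem:step}}\label{sec:step}

Write $\avg\cdot$ for the average over independent samples $x,x'$ from
$\mu_t$, and $\ex$ for the expectation over the new clause. Let
$b=1/a_{t+1}-1$ and $\zeta(x)=b\lambda u_t(x)\le1$. Let $N(x)$ be the number
of free variables that the new clause blocks. By~\eqref{eq:ratio} and
$a_{t+1}^{-N}\ge1+bN$, we may take
\[
g=\frac1{1-p}\,\bigl\langle\one_{y\notin F}\,(1+bN)\,\e^{-\zeta}
\bigr\rangle\enspace.
\]
Clearly $g\ge\e^{-\Delta_t-1}$.

We have $a_t\le\e^{b\lambda}/(1+b)\le\e^{-b/3}$. So by regularity, the
assignments with $bu_t(x)>\sqrt p\,n$ have $\mu_t$-probability at most
$\exp(n\varphi/2+2h-\sqrt p\,n/3)=o(1)$. All other assignments have
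$\zeta\le2kp^{3/2}$.

Up to an error $o(1)$ from repeated variables,
$\ex\,bN=bps\,u_t(x)/n=(1-p)\zeta$. Hence
\[
\ex g\ge\avg{(1+\zeta)\e^{-\zeta}}-o(1)\ge1-\avg{\zeta^2}-o(1)
\ge1-O(k^2p^3)\enspace.
\]

For the second moment, note that
\[
(1-p)|g-1|\le\bigl|\avg{\one_{y\in F}}-p\bigr|+\avg{bN}+\avg\zeta\enspace.
\]
By regularity and~\eqref{eq:sse},
\[
\ex\bigl(\avg{\one_{y\in F}}-p\bigr)^2=\avg{S(R)}-p^2
\le p^{2/(1+\rho_0)}-p^2+o(1)=O(k\rho_0p^2)\enspace.
\]
Next, $N(x)N(x')$ is at most the number of pairs $(i,j)$ such that $v_i$ is
free under $x$, $y^i\in F$ and $(y')^j\in F$. Suppose $|R|\le\rho_0$.
Conditioning on $v_i$ fixes the product $y_iy_i'$, and each of its values
has probability at least $1/3$. So by~\eqref{eq:sse} the last two
conditions hold with conditional probability at most
$3p^{2/(1+\rho_0)}\le4p^2$. Therefore
\[
\ex\avg{bN}^2\le4k^2p^2\avg{b^2u_t(x)/n}+o(1)=O(k^2p^{5/2})\enspace.
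\]
Together with $\avg\zeta^2=O(k^2p^3)$, these bounds give
$\ex(g-1)^2=O(k\rho_0p^2)$. \qed

\section{Proof of Lemma~\ref{lem:tail}}\label{sec:tail}

\subsection{Preliminaries}

A clause can remove almost all the weight only if many of its variables are
almost fixed. A variable can be almost fixed only if one of its own clauses
removes almost all the weight. We turn this circle into a contraction,
deleting variables as in the cavity method. For that we need a slightly
larger class of measures.

A {\em state} consists of a number $t\le m$, sets of variables
$P\subseteq Q$, and a set $B$ of assignments that is determined by the
variables in $Q$. These data are not random. Draw $t$ independent clauses
on the variables outside $P$, and let $W$ be the weight $w_t$ for this
formula, restricted to $B$. Write $|W|$ for its total, and call
probabilities under $W/|W|$ {\em $W$-probabilities}. The state has
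{\em level} $i$ if $|Q|\le i\ln^3n$. It is {\em $i$-rich} if
\[
|W|\ge\exp(n\beta_t-2h-in^{2/3})\enspace.
\]
We only use $i\le3\ln n$. Avoiding $P$ then amounts to conditioning on an
event of probability $\e^{-o(n)}$. By Lemma~\ref{lem:reg} the formula is
still regular with probability $1-\e^{-\Omega(n)}$.

Let $2\le T\le\sqrt n$. A variable is {\em $T$-stuck} if one of its two
values has $W$-probability less than $\e^{-T}$. Its mean then has square
greater than $1/2$. The squared means of all variables sum to $n$ times the
mean overlap. So if the formula is regular and the state is $i$-rich,
\begin{equation}\label{eq:few}
\mbox{at most a $3\rho_0$ fraction of the variables outside $P$ are
$T$-stuck.}
\end{equation}

A {\em test} is a set $F'\subset\{-1,1\}^{k'}$ of density at most $4p$,
with $k'\le k$. We apply it to variables $v_1,\dots,v_{k'}$ drawn uniformly
outside $P$, independently of each other and of the formula. It is
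{\em $T$-fatal} if the $W$-probability that $(x_{v_1},\dots,x_{v_{k'}})$
avoids $F'$ is less than $\e^{-kT}$. Define
\begin{align*}
M_i&=\sup T^3\Pr[\mbox{the state is $i$-rich and the test is $T$-fatal}]
\enspace,\\
K_i&=\sup T^3\Pr[\mbox{the state is $i$-rich, $v\notin Q$, and $v$ is
$T$-stuck}]\enspace.
\end{align*}
Here $v$ is uniform outside $P$, and the suprema are over states of level
$i$, tests, and $2\le T\le\sqrt n$. We will prove that, uniformly in $i$,
\begin{equation}\label{eq:rec}
M_i\le p^{44}K_{i+1}+o(1)\enspace,\qquad K_i\le p^{-40}(1+M_{i+1})\enspace.
\end{equation}
Thus $M_i\le2p^4+p^4M_{i+2}$. Iterating $\ln n$ times from the trivial
bound $M_i\le n^{3/2}$ gives $M_0\le p^3$. This is the lemma, since a fresh
clause with its signs fixed is a test.

\subsection{The main proof}

\noindent{\bf From fatal tests to stuck variables.}
Put $J=500$. For a sequence of values $\omega_1,\dots,\omega_{k'}$, let
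$B_l$ be the subset of $B$ on which
$x_{v_1}=\omega_1,\dots,x_{v_l}=\omega_l$. Call step $l$ {\em legal} if
$B_l$ has $W$-probability at least $\e^{-T}$ given $B_{l-1}$. Call it
{\em stuck} if $v_l$ is $T$-stuck given $B_{l-1}$. After legal steps, a
stuck step has one legal value and any other step has two.

Fix the formula and the variables, and suppose that the test is $T$-fatal.
Then every sequence whose steps are all legal lies in $F'$. Consider the
walk that chooses a uniformly random legal value at each step. It ends at a
given legal sequence with $j$ stuck steps with probability $2^{j-k'}$. So
it has fewer than $J$ stuck steps with probability at most
$2^J\cdot4p\le1/2$. Up to the $J$th stuck step, its law has density at most
$2^{J-1}$ with respect to uniform $\omega$. Hence a uniform $\omega$ has the
following property with probability at least $2^{-J}$: there are stuck
steps $l_1<\dots<l_J$, and all steps before $l_J$ are legal.

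Now let the formula, the variables and $\omega$ be independent, and fix
$l_1<\dots<l_J$. If the state is $i$-rich and the first $l$ steps are
legal, then the state with $B_l$ in place of $B$ is $(i+1)$-rich. It has
level $i+1$ once $v_1,\dots,v_l$ are added to $Q$. So on regular formulas,
each of the steps $l_3,\dots,l_J$ contributes a factor at most $3\rho_0$,
by~\eqref{eq:few}.

Consider the steps $l_1$ and $l_2$. The probability that both have
$v_l\in Q\cup\{v_1,\dots,v_{l-1}\}$ is at most $n^{-1.9}$. Otherwise one of
them, say $l$, uses a new variable. Given the earlier variables and values,
$B_{l-1}$ defines a state that does not depend on the formula. So the
probability that this state is $(i+1)$-rich and $v_l$ is new and stuck is
at most $K_{i+1}T^{-3}$. Summing over $l_1,\dots,l_J$,
\[
M_i\le(2k)^J(3\rho_0)^{J-2}\cdot2K_{i+1}+o(1)\enspace.
\]
Since $k^J\rho_0^{J-2}\le p^{46}$, this is the first inequality
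in~\eqref{eq:rec}.

\medskip\noindent{\bf From stuck variables to fatal tests.}
Values $T<p^{-12}$ contribute at most $p^{-36}$ to $K_i$, so let
$T\ge p^{-12}$. Fix $v\notin Q$, and let $j$ be the number of clauses
containing it. This is binomial with mean at most $k/p$, so
$\ex j^3\le\ex j^4\le(2k/p)^4$. With probability $1-o(n^{-3/2})$, we have
$j\le\ln^2n$ and no clause contains $v$ more than twice. Also
$T^3\Pr[j>T/(8k)]\le(8k)^3\,\ex j^3$. So we may assume these two
conditions and $j\le T/(8k)$.

Condition on the positions at which $v$ occurs, and let $C_1,\dots,C_j$ be
its clauses. The other $t-j$ clauses are independent and uniform on the
variables outside $P\cup\{v\}$. Let $W'$ be their weight, restricted to
$B$. Each value of $x_v$ has $W'$-probability $1/2$; we use only that this
is at least $\e^{-T/4}$.

Suppose that the state is $i$-rich and that the value $\omega$ of $x_v$ has
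$W$-probability less than $\e^{-T}$. By~\eqref{eq:delete}, the
$W'$-probability of satisfying $C_1,\dots,C_j$, given $x_v=\omega$, is less
than
\[
\e^{T/4+2kj-T}\le\e^{-T/2}\enspace.
\]
So $j\ge1$, and there is a first $l$ such that $C_l$ is satisfied with
probability less than $\e^{-T/(2j)}$, given $x_v=\omega$ and
$C_1,\dots,C_{l-1}$.

Add these last conditions to $B$, their variables to $Q$, and $v$ to $P$,
and replace $t$ by $t-j$. Given $C_1,\dots,C_{l-1}$, this is a state of
level $i+1$. Its total weight is at least $\e^{-kj-3T/4}|W|$, and
$n\beta_{t-j}\le n\beta_t+j$, so it is $(i+1)$-rich. With its signs fixed
and $x_v=\omega$ substituted, $C_l$ is a test for this state. It is
$T'$-fatal for $T'=T/(2jk)\ge4$. Summing over $\omega$ and $l$,
\[
K_i\le p^{-36}+(8k)^3\,\ex j^3+\ex\bigl[2j(2jk)^3\bigr]M_{i+1}+o(1)\enspace.
\]
This gives the second inequality in~\eqref{eq:rec}. \qed

\section{Proof of Theorem~\ref{thm:main} without signs}\label{sec:fair}

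Let $F$ be fair and let all signs be $+1$. The random signs were used only
to find the law of one clause under one or two assignments, and we check
each use. Let $\theta(x)=n^{-1}\sum_vx_v$. By fairness, every assignment
solves $\Phi_t$ with probability at most $(1-p)^t$.

Suppose $|\theta(x)|\le p^{1/3}$. Each pattern has probability
$2^{-k}(1+O(k|\theta|))$. Given the pattern, the variables are independent,
and $v_i$ is uniform among those of value $y_i$. So it lies in a set $A$
with probability at most $3|A|/n$. Since $F=-F$, the critical positions of
a uniform pattern split evenly between the two values. Hence
\[
\ex N_A=(1+O(k|\theta|))\,ps|A|/n\enspace.
\]
Thus~\eqref{eq:one} holds with a larger $C$, and Lemma~\ref{lem:free} holds
for such $x$. The other assignments number at most
$2^{n+1}\e^{-p^{2/3}n/2}$, and $\alpha_m\le p$, so w.h.p.\ none of them
solves $\Phi_m$. The upper bound follows as before.

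For the lower bound, multiply $w_t(x)$ by $\exp(-p^{-11}n|\theta(x)|)$.
This lowers $\ln Z_0$ by $o(n)$ and leaves~\eqref{eq:delete} unchanged.
Assignments with $|\theta|>p^{10}$ have total weight at most
$2^n\e^{-n/p}$, so they are negligible in Lemmata~\ref{lem:reg}
and~\ref{lem:step}, as are the pairs that contain them. For any other pair,
the law of $(y,y')$ is within total variation distance $kp^{10}$ of the
$R$-correlated law. This changes the exponents in Section~\ref{sec:reg} by
$O(kp^9)n$ and the expectations in Section~\ref{sec:step} by
$O(k^3p^{10})$, which is within the stated errors. In
Section~\ref{sec:step}, conditioning on $v_i$ now fixes both $y_i$ and
$y_i'$. Each such outcome has probability at least $1/5$, so only a
constant changes.

Section~\ref{sec:tail} does not use the randomness of the signs. The one
change there is that each value of $x_v$ now has $W'$-probability at least
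$\frac12\exp(-2p^{-11})$. This still exceeds $\e^{-T/4}$ when
$T\ge p^{-12}$. \qed

\section{Conclusions}

The first moment bound is asymptotically tight for every rare Boolean
constraint. When $p\le k^{-32}$, its error is set by a single isoperimetric
quantity. Small-set expans keeps distinct solutions either very close or
nearly orthogonal, up to complementation, and Harper's inequality limits
how many can be close. Several questions remain open.
\medskip

\noindent $\bullet$ We have not found the exact threshold. For $k$-SAT with
large $k$ it is given by the survey propagation formula~\cite{DSS}, and one
would like to know whether this holds throughout the range of
Theorem~\ref{thm:main}.

\noindent $\bullet$ The exponents $32$ and $1/20$ are not optimized. When
$k$ is much larger than $1/p$, one clause can block very many variables at
once. In that range we prove only Theorem~\ref{thm:all}.

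\noindent $\bullet$ Our proofs give no efficient way to find a solution.
The algorithmic question raised in~\cite{AM02} is left untouched.

\end{document}
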